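# A short proof that CPLS is not in APPROX

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kołodziejczyk and Thapen proved that, in the relativized setting, the search problem CPLS is not in the class APPROX, and that Jeřábek's theory of approximate counting $\mathrm{APC}_2$ does not prove it total. We give a short, self-contained proof of both statements. In place of random restrictions, the fixing lemma and an adversary strategy, we swap the tails of two paths in a random instance and apply a union bound.

## 1. Introduction

Coloured polynomial local search (CPLS) is complete for the NP search problems provably total in the theory $T^2_2$ [KST07]. The theory $\mathrm{APC}_2$ formalizes approximate counting [Jeř09]. Buss, Kołodziejczyk and Thapen [BKT14] asked whether $\mathrm{APC}_2$ proves every $\forall\Sigma^b_1$ theorem of relativized bounded arithmetic. Kołodziejczyk and Thapen [KT22] introduced the class APPROX and showed that the answer is no. Their main result and its logical counterpart are as follows.

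**Theorem 1.** *In the relativized setting, $\mathrm{CPLS}\notin\mathrm{APPROX}$.*

**Theorem 2.** *In the relativized setting, $\mathrm{APC}_2+\forall\mathrm{PV}(\mathbb N)$ does not prove that CPLS is total.*

**The previous proof.** To my knowledge, the proof in [KT22] is the only one in the literature. Thapen [Tha24] later simplified the definition of APPROX, and cites [KT22] for the separation. That proof takes the following from Pudlák and Thapen [PT19]:

- a four-stage distribution of random restrictions;
- notions of legal and good restrictions, with a tail bound;
- the fixing lemma, which is a form of switching lemma;
- an Adversary strategy against a Prover with bounded memory.

It adds a conditional version of the fixing lemma and an induction over trees of CNF queries. To put reductions into a normal form, it also uses a characterization of APPROX by provability in $\mathrm{APC}_2$. This rests on two witnessing theorems and on amplification of the weak pigeonhole principle.

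**What is new.** The theorems are those of [KT22], and the proof is new. It uses none of the tools just listed. We work with total instances that have exactly one solution. There is a reversible random move that always relocates the solution, but changes any other given table entry with probability at most $1/n$. This gives a query lower bound (Lemma 4), from which each theorem follows by a direct simulation.

The proof of Theorem 1 uses no logic and no cited result. The proof of Theorem 2 uses Herbrand's theorem. The characterization of APPROX by provability is a separate result of [KT22], which we neither need nor reprove.

**Sources of ideas.** Disjoint monochromatic paths appear in the CPLS lower bounds of [Tha16, PT19]. From [KT22] we keep the idea of disregarding NP witnesses that reveal a solution and applying the pigeonhole principle to the resulting runs. Guessing a value outside the range of a function is the idea of Wilkie's witnessing theorem (see [Kra95]). The symmetry argument in Lemma 4 is modelled on the standard proof that a narrow DNF has low average sensitivity (see [Bop97] and [O'D14, §4.1]).

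## 2. Definitions

We use the definitions of [KT22]. Polynomial-time algorithms have access to an oracle $\alpha$, and reductions must be correct for every $\alpha$. We write $[s]=\{0,\dots,s-1\}$.

**CPLS.** The input is a triple $(a,b,c)$ written in binary. There are $a$ levels, each with $b$ nodes, and $c$ colours. The oracle encodes three tables:

- a successor $f_i(j)\in[b]$ on level $i+1$, for each node $j$ on each level $i<a-1$;
- a bit $G_i(j,y)$, meaning that node $j$ on level $i$ has colour $y$;
- a colour $u(j)\in[c]$, for each node $j$ on the last level.

A solution is one of the following:

1. a colour $y$ with $G_0(0,y)$;
2. a triple $(i,j,y)$ with $G_{i+1}(f_i(j),y)\wedge\neg G_i(j,y)$;
3. a node $j$ with $\neg G_{a-1}(j,u(j))$.

**PLS.** On each input, a PLS problem specifies a domain $F\ni0$ of polynomially long strings, a cost function $C$ and a neighbour function $N$. All three are computable in polynomial time. A solution is a $z\in F$ such that $N(z)\notin F$ or $C(N(z))\ge C(z)$.

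**$\mathrm P^{\mathrm{NP}}$ machines.** Such a machine accesses $\alpha$ only through NP queries, whose witnesses are checked by a polynomial-time verifier. Its queries and output depend only on its input and the YES/NO replies.

A *precomputation* is a record of a run that contains a correct witness for every YES reply. Its NO replies may be wrong. A *counterexample* to it is a witness to a query that it answers NO. A *computation* is a precomputation with no counterexample.

**APPROX.** Consider $\mathrm P^{\mathrm{NP}}$ machines computing maps
$$E_s:[2s]\to[s],\qquad D_s:[s]\to[2s]\qquad(s\ge1).$$
The bounds on their running times and outputs are built in, so they hold whatever the replies. Let $R(s,v,w)$ be the coNP statement

> $v<2s$, and $w$ is a computation of $D_s(E_s(v))$ whose output is not $v$.

An NP search problem $Q$ is in APPROX if there are such machines, a PLS problem $P$, and polynomial-time functions $e\ge1$ and $d$ with the following property. Whenever $z$ solves $P$ on input $\langle x,\langle v,w\rangle\rangle$, the value $d(x,z)$ either solves $Q$ on $x$ or witnesses that $R(e(x),v,w)$ is false.

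We use this only when $v<2e(x)$ and $w$ is a precomputation with output other than $v$. In that case the second alternative means that $d(x,z)$ contains a counterexample to $w$.

The machines $E,D$ may also use an oracle computed in polynomial time from $\alpha$ and $x$. We cover this by letting their verifiers depend on $x$.

## 3. The lower bound

### 3.1 The instances

Let $n+1\ge2$ be a power of two, and put $a=b=c=n+1$. For permutations $\pi_0,\dots,\pi_n$ of $\{0,\dots,n\}$, with $\pi_0$ the identity, define an instance by
$$
f_i=\pi_{i+1}^{-1}\circ\pi_i,\qquad
G_i(j,y)\iff \pi_i(j)=y\ne0,\qquad
u=\pi_n .
$$
Let $\Omega$ be the set of these instances.

Think of $\pi_i(j)$ as the label of node $j$ on level $i$. The nodes with a given label form a path. The path labelled $y\neq0$ has the single colour $y$. The path labelled $0$ starts at node $0$ and has no colour. So there are no solutions of type 1 or 2. The only solution is the last node $j^*=\pi_n^{-1}(0)$ of the uncoloured path.

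Call each table entry $f_i(j)$, $G_i(j,y)$ or $u(j)$ a *cell*. We set all oracle bits outside the tables to $0$, so an oracle query can be answered by reading at most one cell. Call the cell $u(j^*)$ the *exit*. The exit can be recognized from its content, since it is the only $u$-cell containing $0$.

For $t,y\in\{1,\dots,n\}$, the *$(t,y)$-swap* exchanges the labels $0$ and $y$ on all levels $i\ge t$. That is, on these levels it replaces $\pi_i$ by $\tau\circ\pi_i$, where $\tau$ is the transposition $(0\ y)$.

**Lemma 3.** *Let $\alpha\in\Omega$ be uniformly random, and let $\alpha'$ be its $(t,y)$-swap for an independent, uniformly random pair $(t,y)$.*

*(a) The pairs $(\alpha,\alpha')$ and $(\alpha',\alpha)$ have the same distribution.*

*(b) The cell that is the exit of $\alpha$ has a different content in $\alpha'$.*

*(c) Given $\alpha$, each other cell changes with probability at most $1/n$.*

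*Proof.* Each swap is an involution of $\Omega$, which gives (a). The content of the exit changes from $0$ to $y$, which gives (b). For (c), consider the three kinds of cell.

- The cell $f_i(j)$ can change only if $t=i+1$. Otherwise $\tau$ is applied to neither or both of $\pi_i,\pi_{i+1}$, and $\pi_{i+1}^{-1}\circ\pi_i$ stays the same.
- The cell $G_i(j,y')$ can change only if $y=y'$. Indeed, it is always false if $y'=0$, and labels other than $0$ and $y$ do not move.
- A cell $u(j)$ with nonzero content can change only if $y=u(j)$. ∎

### 3.2 The exit is hard to find

A *test* is a deterministic procedure that adaptively reads cells and then accepts or rejects. It *passes* on an instance if it accepts without reading the exit.

A *searcher* is an algorithm that accesses an instance in $\Omega$ through two operations.

- **Read.** It names a cell and is told its content.
- **Search.** It submits a finite list of tests, of any length. It is told the first test in the list that passes, or that none passes.

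Between operations it may use unlimited computation and private randomness. It *wins* if it applies Read to the exit.

**Lemma 4.** *Suppose a searcher makes at most $q$ operations, and each of its tests reads at most $k$ cells, where $k\ge1$. Then it wins on a uniformly random $\alpha\in\Omega$ with probability at most $2qk/n$.*

*Proof.* By fixing its random choices, we may assume that the searcher is deterministic. For its run on $\alpha$, let $U(\alpha)$ consist of

- the cells other than the exit to which it applies Read, and
- the cells read by the tests that its Searches return.

Then $|U(\alpha)|\le qk$, and $U(\alpha)$ does not contain the exit of $\alpha$. Let $\alpha'$ be as in Lemma 3.

*Claim. If the searcher wins on $\alpha$, then $\alpha$ and $\alpha'$ differ on some cell of $U(\alpha)\cup U(\alpha')$.*

Run the searcher on both instances, and consider the first operation at which the replies differ. There is one, by Lemma 3(b), since the run on $\alpha$ eventually applies Read to its exit.

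Suppose this operation is a Read. The cell has different contents in the two instances, so it is not the exit of both. Hence it lies in $U(\alpha)\cup U(\alpha')$.

Suppose it is a Search. Let $T$ be the first test in the list that passes on at least one of the two instances. Since the replies differ, $T$ passes on exactly one of them, say $\beta$, and it is the reply on $\beta$. If the other instance agreed with $\beta$ on the cells that $T$ reads, then $T$ would run identically there. It would accept without seeing a $u$-cell containing $0$, and so would pass. Hence the instances differ on one of these cells, all of which lie in $U(\beta)$. This proves the claim.

By Lemma 3(c) and the union bound, the instances differ on $U(\alpha)$ with probability at most $qk/n$. By Lemma 3(a), the same bound holds for $U(\alpha')$. The lemma follows. ∎

### 3.3 Simulating machines

A searcher simulates a polynomial-time oracle computation *by Reads* in the obvious way.

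It simulates a $\mathrm P^{\mathrm{NP}}$ machine by what we call the *safe run*. To answer an NP query, it makes one Search. The list has one test for each candidate witness, in lexicographic order, and this test runs the verifier on that candidate. If some test passes, the reply is YES, with the returned witness. Otherwise the reply is NO.

The safe run is a precomputation, determined by $\alpha$ and the input. Some of its NO replies may be wrong, but we have the following.

> $(*)$ Verifying a counterexample to a safe run reads the exit. So does verifying the solution of CPLS.

The first statement holds because otherwise the test for that counterexample would have passed. The second holds because verifying $j^*$ involves looking up $u(j^*)$.

On inputs of length $(\log n)^{O(1)}$, both simulations have $q,k\le(\log n)^{O(1)}$.

## 4. Proof of Theorem 1

Suppose that $E,D,P,e,d$ place CPLS in APPROX. Let $x$ code the triple $(n+1,n+1,n+1)$, so that $x$ has length $O(\log n)$. Consider the following searcher.

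1. Compute $s=e(x)$ by Reads, and choose $v\in[2s]$ uniformly at random.
2. Compute the safe run $w$ of $D_s(E_s(v))$. If its output is $v$, stop.
3. Let $F,C,N$ be the instance of $P$ on input $\langle x,\langle v,w\rangle\rangle$. Call $z$ *visible* if $z\in F$ and neither checking this nor computing $C(z)$ reads the exit. Find a visible $z$ of least cost, or put $z=0$ if there is none.
4. By Reads, compute $N(z)$, check whether $z$ and $N(z)$ are in $F$, and compute their costs.
5. By Reads, compute $d(x,z)$. Check whether it solves CPLS and whether it contains a counterexample to $w$.

Step 3 is a single Search. Its list consists of the tests "$z\in F$ and $C(z)=\gamma$", for all $\gamma,z$ within the polynomial length bounds, sorted by $\gamma$. So the whole searcher has $q,k\le(\log n)^{O(1)}$.

Fix any $\alpha\in\Omega$.

*The searcher reaches step 3 with probability at least $1/2$.* The output of $w$ is determined by the intermediate value passed from $E_s$ to $D_s$, and this value lies in $[s]$. So as $v$ ranges over $[2s]$, at most $s$ different outputs occur. Hence at most $s$ values of $v$ equal their own output.

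*If it reaches step 3, it wins.* Suppose not, so that none of the computations in steps 4 and 5 reads the exit.

Then $z$ is visible. Otherwise $z$ would be the default value $0\in F$, which step 4 shows to be visible after all. If $N(z)\in F$, then step 4 shows that $N(z)$ is visible too, so $C(N(z))\ge C(z)$ by the choice of $z$. Thus $z$ solves $P$.

It follows that $d(x,z)$ solves CPLS or contains a counterexample to $w$. By $(*)$, step 5 reads the exit, a contradiction.

The searcher therefore wins with probability at least $1/2$ on every $\alpha\in\Omega$. Lemma 4 gives
$$\frac12\le\frac{(\log n)^{O(1)}}{n},$$
which is false for large $n$. ∎

## 5. Proof of Theorem 2

This section does not depend on Section 4.

The language $L_{\mathrm{PV}}$ has a symbol for every polynomial-time oracle algorithm. The theory $\forall\mathrm{PV}(\mathbb N)$ consists of the universal sentences that are true in $\mathbb N$ for every oracle. In particular it contains the usual base theory PV. The theory $\mathrm{APC}_2+\forall\mathrm{PV}(\mathbb N)$ adds induction for $\Sigma^b_1$ (that is, NP) formulas and, for each $\mathrm P^{\mathrm{NP}}$ machine $M$, the surjective weak pigeonhole principle
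$$\forall p\ \forall s{>}0\ \exists v{<}2s\ \forall i{<}s\ \ M(\langle p,i\rangle)\ne v .$$
Here $M(x)=v$ means that some computation $w$ of $M$ on $x$ has output $\mathrm{out}(w)=v$.

### A universal theory

Let $\chi_M(x,w,z)$ be the polynomial-time relation "$w$ is a precomputation of $M$ on $x$, and $z$ is not a counterexample to it". Let $\mathrm{Sol}(x,y)$ be the relation "$y$ solves CPLS on $x$". Both are computed by the obvious algorithms.

For each $M$, introduce new function symbols $W_M$ and $H_M$. Let $\mathcal T$ be $\forall\mathrm{PV}(\mathbb N)$ together with the universal closures of
$$\chi_M(x,W_M(x),z),\tag{W}$$
$$s>0\ \to\ \Big(H_M(p,s)<2s\ \wedge\ \big(i<s\to \mathrm{out}(W_M(\langle p,i\rangle))\ne H_M(p,s)\big)\Big).\tag{H}$$

We check that $\mathcal T$ proves the axioms of $\mathrm{APC}_2$. Axiom (W) says that $W_M(x)$ is a computation of $M$ on $x$.

*Pigeonhole principle.* If two precomputations on the same input have different outputs, then at the first differing reply one of them contains a counterexample to the other. This fact is in $\forall\mathrm{PV}(\mathbb N)$. So every computation of $M$ on $x$ has output $\mathrm{out}(W_M(x))$, and (H) gives the principle.

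*Induction.* Let $\varphi$ be a $\Sigma^b_1$ formula with $\varphi(0)$ and $\neg\varphi(r)$. Let $M$ query $\varphi(0)$ and $\varphi(r)$ and then perform binary search. From any precomputation of $M$ beginning YES, NO, one can read off an $i<r$ with reply YES to $\varphi(i)$ and NO to $\varphi(i+1)$. This fact is also in $\forall\mathrm{PV}(\mathbb N)$. The replies in the computation given by (W) are correct, so $\varphi(i)\wedge\neg\varphi(i+1)$ holds for some $i<r$.

### From a proof to a searcher

Suppose Theorem 2 fails, so that $\mathcal T\vdash\forall x\,\exists y\,\mathrm{Sol}(x,y)$. Since $\mathcal T$ is universal, Herbrand's theorem applies. It gives terms $t_1(x),\dots,t_\ell(x)$ and a finite conjunction $A(x)$ of quantifier-free instances of axioms of $\mathcal T$ such that
$$A(x)\ \to\ \mathrm{Sol}(x,t_1(x))\vee\dots\vee\mathrm{Sol}(x,t_\ell(x))\tag{1}$$
holds in every structure. Let $m$ be the number of occurrences of symbols $H_M$ in (1).

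Given $\alpha\in\Omega$, interpret $L_{\mathrm{PV}}$ over $\mathbb N$ with oracle $\alpha$. Interpret $W_M$ as the function giving the safe run of $M$. Let the values $H_M(p,s)$ be independent and uniform in $[2s]$, with $H_M(p,0)=0$.

Let $x$ code $(n+1,n+1,n+1)$. Our searcher evaluates all terms and atomic formulas of (1) at $x$, innermost first. It evaluates symbols of $L_{\mathrm{PV}}$ by Reads and symbols $W_M$ by safe runs. It samples each value $H_M(p,s)$ when that value is first needed. Formula (1) does not depend on $n$, and each symbol increases lengths at most polynomially. So $q,k\le(\log n)^{O(1)}$.

Fix $\alpha$. For each $M,p,s$, the set
$$\{\mathrm{out}(W_M(\langle p,i\rangle)) : i<s\}$$
has at most $s$ elements and does not depend on the random choices. So each newly sampled value $H_M(p,s)$ avoids the corresponding set with probability at least $1/2$, whatever the earlier samples were. Hence, with probability at least $2^{-m}$, all instances of (H) in $A(x)$ are true.

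The instances of $\forall\mathrm{PV}(\mathbb N)$ are always true. So in this event, by (1), either some instance of (W) is false or some $\mathrm{Sol}(x,t_i(x))$ is true. In the first case the searcher has verified, by Reads, a counterexample to a safe run. In the second case it has verified the solution of CPLS. By $(*)$, it wins in both cases.

Lemma 4 now gives $2^{-m}\le(\log n)^{O(1)}/n$. Since $m$ is a constant, this is false for large $n$. ∎

Since $T^2_2$ proves that CPLS is total [KST07], it follows that relativized $\mathrm{APC}_2$ does not prove all $\forall\Sigma^b_1$ consequences of $T^2_2$. This is the answer of [KT22] to the question of [BKT14].
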